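\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\W{\mathcal W}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\oo{\mathcal O}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\title{Stability of Lazarsfeld-Mukai bundles of arbitrary rank on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $L$ be an ample and globally generated line bundle of genus $g$ on a $K3$ surface $S$. For all $r\geq1$ and $d\leq g+r$ with $\rho(g,r,d)\geq0$, we give a numerical condition on $\Pic(S)$ which is necessary and sufficient for the general Lazarsfeld-Mukai bundle of every dominating component of $\W^r_d(|L|)$ to be $\mu_L$-stable. For $d\leq g-1$, it holds whenever $r(g-d+r-1)$ is smaller than the Clifford index; for curves of maximal gonality this bound is optimal in every genus and rank. On a Brill-Noether general surface it holds whenever $\rho(g,r,d)>0$.
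\end{abstract}
\maketitle

\section{Introduction and statement of the results}
Let $S$ be a complex projective $K3$ surface and $L$ an ample, globally generated line bundle with $L^2=2g-2$. The Brill-Noether varieties $W^r_d(C)$ of the smooth curves $C\in|L|$ are the fibres of a projective morphism $\W^r_d(|L|)\to|L|_s$. A complete, base point free $A\in W^r_d(C)$ determines a vector bundle $E_{C,A}$ of rank $r+1$ on $S$, its Lazarsfeld-Mukai bundle. If $L$ generates $\Pic(S)$ these bundles are simple, a fact at the heart of Lazarsfeld's proof of the Gieseker-Petri Theorem \cite{Laz}. On other surfaces they need be neither simple nor $\mu_L$-stable, and one would like to know when at least the general ones are. We call an irreducible component of $\W^r_d(|L|)$ \emph{stable} if, at its general point, $A$ is complete and base point free and $E_{C,A}$ is $\mu_L$-stable.

Suppose that a general curve in $|L|$ has Clifford dimension $1$ and gonality $k$. Aprodu and Farkas \cite{AF} proved that, for $d>g-k+2$, the dominating components of $\W^1_d(|L|)$ correspond to simple bundles. Stability was studied by Lelli-Chiesa \cite{LC1} under the further hypothesis that $k=\lfloor(g+3)/2\rfloor$. She obtained it for pencils with $\rho(g,1,d)>0$, a range shown to be optimal by Hoff and Knutsen \cite{HK}, and for nets with $d>\frac34g+2$, a few pairs $(g,d)$ being excluded (\cite{LC1}, Theorems 4.3 and 1.2(a)). Her proof examines the possible Harder-Narasimhan and Jordan-H\"older filtrations one by one. Later work in higher rank has mostly concerned negative Brill-Noether numbers and the Donagi-Morrison lifting problem \cite{LC2,AH,AHK,Sh,Ha}, which we do not consider. For $\rho=0$ there is a stability criterion of Bayer, Kuznetsov and Macr\`i \cite{BKM}, and dimension bounds in terms of the endomorphisms of $E_{C,A}$ are given in \cite{AF,GK}.

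We settle the stability problem in every rank and degree, with no hypothesis on the gonality. Write Mukai vectors as triples $v_i=(a_i,D_i,b_i)\in\Z\oplus\Pic(S)\oplus\Z$, so that
$$\langle v_1,v_2\rangle=D_1\cdot D_2-a_1b_2-a_2b_1,\qquad \mu(v_i)=\frac{L\cdot D_i}{a_i}.$$
The Mukai vector of $E_{C,A}$ is
$$v=(a,L,b),\qquad a:=r+1,\quad b:=g-d+r.$$
We say that a decomposition $v=v_1+v_2$ is \emph{critical} if
$$a_1,a_2,b_2\geq1,\qquad \mu(v_1)\geq\mu(v_2)>0,\qquad v_1^2,v_2^2\geq-2,\qquad\langle v_1,v_2\rangle\leq1.$$
By the Hodge Index Theorem there are only finitely many candidates to test.

\begin{thm}\label{main}
Let $L$ be an ample, globally generated line bundle of genus $g$ on a $K3$ surface. Fix $r\geq1$ and $d\leq g+r$ such that $\rho(g,r,d)\geq0$. The following are equivalent:
\begin{itemize}
\item[(a)] Every dominating component of $\W^r_d(|L|)$ is stable.
\item[(b)] Every component of $\W^r_d(|L|)$ is stable.
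\item[(c)] The vector $v$ has no critical decomposition.
\end{itemize}
If they hold, then $\W^r_d(|L|)$ is irreducible, and $W^r_d(C)$ is reduced of dimension $\rho(g,r,d)$ for a general $C\in|L|$.
\end{thm}

The inequality $d\leq g+r$ is necessary for a complete $g^r_d$ to exist. Condition (c) can be tested against the Clifford index $c$ of the curves in $|L|_s$, which is constant by \cite{GL}. Let $s:=g-d+r-1$ be the dimension of the residual series.

\begin{thm}\label{cliff}
Assume $r,s\geq1$ and $rs<c$. Then $\W^r_d(|L|)$ is irreducible and stable, with exactly one exception: $r\geq2$, $s=1$ and there is $M\in\Pic(S)$ with
$$M^2=2,\qquad 0<L\cdot M\leq\min\Big\{2r+3,\ \frac{2g-2}{r+1}\Big\}.$$
In particular, there is no exception when $d\leq g-1$.
\end{thm}

For pencils and Clifford dimension $1$, this is the range of Aprodu and Farkas, with stability in place of simplicity. For nets we obtain a sharper form of \cite[Theorem 1.2(a)]{LC1}, with no excluded pairs.

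\begin{cor}\label{nets}
If a general curve in $|L|$ has maximal gonality, then $\W^2_d(|L|)$ is irreducible and stable for $g+1-\frac12\lfloor\frac{g-1}2\rfloor<d\leq g+2$.
\end{cor}

For maximal gonality, that is, for $c=\lfloor(g-1)/2\rfloor$, these bounds cannot be improved in any genus or rank.

\begin{thm}\label{sharp}
Let $g,r,d$ satisfy $r,s\geq1$, $\rho(g,r,d)\geq0$ and $rs\geq\lfloor(g-1)/2\rfloor$. Then there is a pair $(S,L)$ of genus $g$, with curves of maximal gonality and Clifford dimension $1$, such that $\W^r_d(|L|)$ has a dominating component whose general point is a complete, base point free series with $E_{C,A}$ not $\mu_L$-stable.
\end{thm}

On the other hand, no bound is needed if $(S,L)$ is Brill-Noether general in the sense of Mukai, that is, if $h^0(D_1)h^0(D_2)\leq g$ whenever $L=D_1+D_2$ with $D_1,D_2\neq0$.

\begin{thm}\label{general}
Let $(S,L)$ be Brill-Noether general, $r\geq1$ and $d\leq g+r$. If $\rho(g,r,d)>0$, then $\W^r_d(|L|)$ is irreducible and stable. If $\rho(g,r,d)=0$, the same holds if and only if no class $M\neq L$ satisfies $M^2=2r-2$ and $L\cdot M=d$.
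\end{thm}

The last assertion is close to \cite[Theorem 3.4]{BKM}.\vspace{0.3cm}

We avoid listing filtrations. The parameter counts of \cite{LC1} are replaced by one inequality, which comes from the additivity of Mukai's symplectic form; the same mechanism underlies the study of second Chern classes in \cite{OG,SYZ}. We apply it twice. First we show that, under (c), a general $E_{C,A}$ has no subsheaf with too many sections. Here we borrow from \cite{LC2} the idea of regarding $E_{C,A}$ as a coherent system. This makes $E_{C,A}$ stable for one Bridgeland stability condition, which we then move towards slope stability, applying the inequality again at the first wall. Wall-crossing was used to reprove Lazarsfeld's Brill-Noether theorem in \cite{Ba}, and condition (c) is reminiscent of the description of totally semistable walls in \cite{BM2}. For the converse we regenerate linear series from reducible curves in $|L|$. A regeneration of this kind appears in \cite{AHK}; the point for us is to reach the general curve of $|L|$ with bundles that are not stable.\vspace{0.3cm}

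Sections \ref{lm} and \ref{prel} contain background and the basic inequality. The implication (c)$\Rightarrow$(b) is proved in Sections \ref{sections} and \ref{walls}. Sections \ref{positive} and \ref{remaining} treat the two kinds of critical decompositions, and the proof of Theorem \ref{main} closes Section \ref{remaining}. The other statements are derived in Section \ref{appl}.

\section{Lazarsfeld-Mukai sheaves}\label{lm}
Degrees and slopes are taken with respect to $L$. For a class $D$ and a Mukai vector $w=(a',D,b')$ we set
$$g(D):=\tfrac12D^2+1,\qquad\rho(w):=\tfrac12w^2+1=g(D)-a'b'.$$
Thus $\rho:=\rho(v)=\rho(g,r,d)$, which is nonnegative throughout, and
\begin{equation}\label{add}
\rho(w+w')=\rho(w)+\rho(w')+\langle w,w'\rangle-1.
\end{equation}
An object $G$ of the derived category of $S$ is \emph{simple} if $\End(G)=\CC$ and $\Ext^{<0}(G,G)=0$. In this case $\dim\Ext^1(G,G)=2\rho(v(G))$.

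It is convenient to allow base points. Let $C\subset S$ be a smooth connected curve of positive genus and class $D$, and $A$ a line bundle on it with $h^0(A)=a'\geq1$ and $h^1(A)=b'$. Put $B:=\omega_C\otimes A^\vee$. As $\Ext^1_S(B,\oo_S)=H^1(B)^\vee=H^0(A)$, there is a universal extension
\begin{equation}\label{univ}
0\to\Lambda\otimes\oo_S\to E_{C,A}\to B\to0,\qquad\Lambda:=H^1(B).
\end{equation}
We call $E=E_{C,A}$ the \emph{LM sheaf} of $(C,A)$. It has Mukai vector $w=(a',D,b')$ and $h^1(E)=h^2(E)=0$. If $b'\geq1$, it is globally generated off a finite set. Its dual is the kernel of $H^0(A)\otimes\oo_S\to A$, so $E^{\vee\vee}$ is the usual Lazarsfeld-Mukai bundle of the moving part of $A$.

\begin{lem}\label{tf}
For every subspace $\Lambda'\subsetneq\Lambda$, the sheaf $E/(\Lambda'\otimes\oo_S)$ is torsion free; in particular, so is $E$. Every nonzero torsion free quotient $Q$ of $E$ has positive degree. If $b'\geq1$, the image of $H^0(E)$ in $H^0(Q)$ has dimension greater than $\rk Q$.
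\end{lem}
\begin{proof}
A nonzero torsion subsheaf would split the extension over a subsheaf $B(-Z)\subset B$. This is impossible because $H^0(A)\to H^0(A(Z))$ is injective. The sheaf $Q$ is generically generated by $H^0(E)$, and is generated off a finite set if $b'\geq1$. If either assertion on $Q$ failed, $Q^{\vee\vee}$ would thus be trivial, contradicting $h^2(E)=0$.
\end{proof}

Conversely, let $E$ be torsion free with $v(E)=w$ and $h^1(E)=h^2(E)=0$. Let $\Lambda\in G(a',H^0(E))$ be such that the determinant of $\Lambda\otimes\oo_S\to E$ defines a smooth connected curve. The cokernel is then pure, hence a line bundle on this curve, and we recover (\ref{univ}). So LM sheaves form an open substack $\M(w)$ of the stack of coherent sheaves. The pairs $(E,\Lambda)$ form an open substack of a Grassmann bundle over $\M(w)$, and a $\mathbb G_m$-gerbe over the space $\W^\circ(w)$ of pairs $(C,A)$ as above (cf. \cite[\S4]{LC1}). Therefore a locus of dimension $n$ in $\M(w)$ corresponds to one of dimension $n+a'b'+1$ in $\W^\circ(w)$. In particular,
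\begin{equation}\label{dim}
\text{dimension } w^2+1\text{ in }\M(w)\quad\longleftrightarrow\quad\text{dimension } g(D)+\rho(w)\text{ in }\W^\circ(w).
\end{equation}
By classical Brill-Noether theory (\cite[Chapters IV, V]{ACGH}), $\W^\circ(w)$ is dense in the corresponding relative Brill-Noether variety, its components have dimension at least $g(D)+\rho(w)$, and one of them dominates $|D|$ if $\rho(w)\geq0$.

We abbreviate $\W:=\W^r_d(|L|)$. Let $\N\subset\W$ be the closed set of pairs such that either $h^0(A)>a$ or $E_{C,A}$ is not $\mu_L$-stable.

\begin{lem}\label{smooth}
If $h^0(A)=a$ and $E_{C,A}$ is simple, then $\W$ is smooth of dimension $g+\rho$ at $(C,A)$. A component of $\W$ is stable if and only if it is not contained in $\N$.
\end{lem}
\begin{proof}
The tangent space of $\W$ is the annihilator in $\Ext^1(B,B)$, for the Serre pairing, of the image of the coboundary $\Hom(\Lambda\otimes\oo_S,B)\to\Ext^1(B,B)$. The kernel of this map is $\Hom(E,B)/\CC\simeq\End(E)/\CC$. This gives the first assertion, whatever the sign of the Brill-Noether number.

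Take a component not contained in $\N$, and let $l$ be the degree of the base locus of its general $A$. Since $E^{\vee\vee}$ is stable, the moving parts vary in dimension at most $g+\rho-al$. Hence $g+\rho\leq g+\rho-al+l$, and $l=0$.
\end{proof}

\section{Linear systems and Mukai vectors on $K3$ surfaces}\label{prel}
We use the following results of Saint-Donat \cite{SD}.
\begin{itemize}
\item The divisors in $|L|$ are numerically $2$-connected.
\item A nonzero nef class is either big and base point free, or equal to $m\Sigma$ with $m\geq1$, or to $m\Sigma+\Gamma$ with $m\geq2$. Here $|\Sigma|$ is an elliptic pencil and $\Gamma$ is a $(-2)$-curve with $\Sigma\cdot\Gamma=1$.
\item A big, base point free system $|D|$ is either birational or \emph{hyperelliptic}, that is, of degree $2$ onto a rational surface. In the latter case $D^2=2$, or $D=2H$ for a smooth curve $H$ of genus $2$, or $D\cdot\Sigma=2$ for an elliptic pencil $|\Sigma|$.
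\end{itemize}

\begin{lem}\label{linear}
Let $L=D_1+D_2$ with $\deg D_i>0$, and set $\delta:=D_1\cdot D_2$. Then $\delta\geq2$. If moreover $D_1^2,D_2^2\geq0$, the following hold.
\begin{itemize}
\item[(i)] The bundle $\oo_C(D_1)$ contributes to the Clifford index of $C\in|L|_s$, and $c\leq\delta-2$.
\item[(ii)] If $D_1$ is not nef, then $L=D_1'+D_2'$ with $\deg D_i'>0$, $g(D_i')\geq g(D_i)$ and $D_1'\cdot D_2'<\delta$.
\item[(iii)] If $D_1=m\Sigma$ or $m\Sigma+\Gamma$ as above and $k:=L\cdot\Sigma$, then $g(D_1)\leq m$ and $\delta\geq m(k-2)+2$. The last inequality is strict for $m\geq2$.
\end{itemize}
\end{lem}
\begin{proof}
If some $D_i^2$ is negative, then $\delta=\deg D_i-D_i^2\geq3$. Otherwise both classes are effective, and $\delta\geq2$ by $2$-connectedness. Item (i) follows from $h^0(\oo_C(D_i))\geq g(D_i)+1$ and $g=g(D_1)+g(D_2)+\delta-1$. For (ii), take a $(-2)$-curve $\Gamma$ with $D_1\cdot\Gamma<0$. Ampleness gives $D_2\cdot\Gamma\geq2$, and we use $D_1-\Gamma$ and $D_2+\Gamma$. In (iii), $\delta$ equals $mk$ or $m(k-2)+2+L\cdot\Gamma$, respectively.
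\end{proof}

The next inequality replaces the parameter counts.

\begin{prop}\label{form}
Let $(C,A)$ be a very general point of a component $\mathcal Z$ of $\W$. If
$$[E_{C,A}]=m[\oo_S]+\sum_i[G_i]$$
in the Grothendieck group of $S$, with $m\in\Z$ and all $G_i$ simple, then $\rho\leq\sum_i\rho(v(G_i))$.
\end{prop}
\begin{proof}
Let $T$ be a smooth affine variety and $\mathcal G$ a perfect complex on $T\times S$. The component of $\mathrm{ch}_2(\mathcal G)\in H^2(\Omega^2_{T\times S})$ in $H^0(\Omega^2_T)\otimes H^2(\oo_S)$ is a $2$-form $\tau(\mathcal G)$ on $T$, which is additive in $\mathcal G$. Up to a universal nonzero constant, its value at $t$ is the pullback of the trace pairing on $\Ext^1(\mathcal G_t,\mathcal G_t)$ under the Kodaira-Spencer map (\cite[\S\S10.1, 10.3]{HL}). In particular, its rank at $t$ is at most $\dim\Ext^1(\mathcal G_t,\mathcal G_t)$. The sheaves $B$ move in the relative Picard variety $\mathcal P$ of $|L|_s$, of dimension $2g$, on which the trace pairing is a symplectic form \cite{Mu}.

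Choose a countable algebraically closed field $k_0\subset\CC$ over which $S$, $L$ and $\mathcal Z$ are defined. We require that $(C,A)$ lie in no proper subvariety of $\mathcal Z$ defined over $k_0$. By (\ref{univ}), we have $[B]=(m-a)[\oo_S]+\sum[G_i]$. These objects, and finitely many exact sequences giving this relation, are defined over a smooth, finitely generated $k_0$-algebra $R\subset\CC$. Put $T:=\operatorname{Spec}(R\otimes_{k_0}\CC)$, and let $t_0\in T$ be the point given by the inclusion of $R$. After localizing $R$, we obtain families $\mathcal B$ and $\mathcal G_i$ over $T$, with fibres $B$ and $G_i$ at $t_0$, such that $\tau(\mathcal B)=\sum\tau(\mathcal G_i)$ and $\mathcal B$ defines a dominant morphism $T\to\mathcal Z$. Localizing again, we may assume that its differential has rank $\dim\mathcal Z$ everywhere.

A symplectic form in dimension $2g$ has rank at least $2n-2g$ on any subspace of dimension $n$. Comparing ranks at $t_0$ gives $2\dim\mathcal Z-2g\leq\sum2\rho(v(G_i))$, and $\dim\mathcal Z\geq g+\rho$.
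\end{proof}

Long decompositions can always be shortened to two terms.

\begin{lem}\label{merge}
Let $v=w_1+\dots+w_n$ with $n\geq2$, $\rho(w_i)\geq0$ and $\sum\rho(w_i)\geq\rho$. Then the $w_i$ can be divided into two nonempty groups whose sums $v_1,v_2$ satisfy $v_1^2,v_2^2\geq-2$ and $\langle v_1,v_2\rangle\leq1$.
\end{lem}
\begin{proof}
For $n=2$ this is (\ref{add}). Let $n\geq3$. If $\langle w_i,w_j\rangle\geq1$ for some $i\neq j$, replace these two vectors by their sum, and use (\ref{add}) and induction. Otherwise $\sum w_i^2\geq v^2\geq-2$, so that
$$\sum_i(v-w_i)^2=(n-2)v^2+\sum_iw_i^2\geq-2(n-1).$$
Hence $(v-w_i)^2\geq-2$ for some $i$, while $\langle w_i,v-w_i\rangle\leq0$.
\end{proof}

We call $w=(a',D,b')$ \emph{positive} if $a',b'\geq1$, $\deg D>0$ and $\rho(w)\geq0$; then $D^2\geq0$ and $D$ is effective. A critical decomposition is \emph{positive} if $b_1\geq1$. Up to the order of the summands, this simply means that $v_1,v_2$ are positive and $\langle v_1,v_2\rangle\leq1$. Since $a_ib_i\geq a_i+b_i-1$, a positive critical decomposition satisfies
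\begin{equation}\label{rs}
D_1\cdot D_2\leq a_1b_2+a_2b_1+1\leq rs+2.
\end{equation}

\section{Subsheaves with many sections}\label{sections}
A torsion free sheaf $G$ is called \emph{$h^0$-stable} if $h^0(F)/\rk F<h^0(G)/\rk G$ for all $F\subset G$ with $0<\rk F<\rk G$. Such a sheaf is simple. Indeed, a non-scalar endomorphism yields, after subtracting an eigenvalue, a nonzero $\varphi$ with nonzero kernel, and then $h^0(G)\leq h^0(\ker\varphi)+h^0(\im\varphi)<h^0(G)$.

Given $V\subset H^0(G)$ and a quotient $Q$ of $G$, let $V_Q$ be the image of $V$ in $H^0(Q)$. We consider the following property of a pair $(G,V)$, with $G$ nonzero and torsion free:
\begin{itemize}
\item[(P)] $\dim V_Q>\rk Q$ for every nonzero torsion free quotient $Q$ of $G$.
\end{itemize}
When $V$ is not mentioned, it is $H^0(G)$. Property (P) implies that $G$ is generically generated by $V$, that $h^2(G)=0$, and hence that $\deg G>0$.

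\begin{lem}\label{split}
If $G$ satisfies (P) and is not $h^0$-stable, there is a saturated subsheaf $0\neq F\subsetneq G$ such that both $F$ and $(G/F,H^0(G)/H^0(F))$ satisfy (P).
\end{lem}
\begin{proof}
Choose a saturated $F$ with $0<\rk F<\rk G$ maximizing $\lambda:=h^0(F)/\rk F$; then $\lambda>1$. For a nonzero torsion free quotient $F/F'$ we have $h^0(F)-h^0(F')\geq\lambda\rk(F/F')$. The property for $G/F$ is inherited from $G$.
\end{proof}

\begin{lem}\label{devissage}
If $(G,V)$ satisfies (P), there is a relation
$$[G]=m[\oo_S]+\sum_i[G_i]+\sum_j[T_j],$$
where the $T_j$ are simple sheaves of pure dimension $1$, the $G_i$ are simple sheaves with positive Mukai vectors $(a_i,D_i,b_i)$, and
$$\sum a_i\geq\rk G,\qquad\sum b_i\geq\dim V-\rk G.$$
\end{lem}
\begin{proof}
We argue by induction on $\deg G$, and may assume $V=H^0(G)$. Put $e:=h^0(G)-\rk G\geq1$ and form the universal extension
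$$0\to H^1(G)\otimes\oo_S\to\widetilde G\to G\to0.$$
Then $h^1(\widetilde G)=h^2(\widetilde G)=0$, and $\widetilde V:=H^0(\widetilde G)$ has dimension $\rk\widetilde G+e$.

Suppose that $\widetilde G$ satisfies (P). If it is $h^0$-stable, take $G_1=\widetilde G$. If not, apply the induction hypothesis to the two pairs of Lemma \ref{split}, whose degrees are positive and add up to $\deg G$.

Suppose now that $\widetilde G$ does not satisfy (P). Choose a nonzero torsion free quotient $Q=\widetilde G/G'$ of maximal rank with $\dim\widetilde V_Q\leq\rk Q$. Equality holds, since $\widetilde G$ is generically generated. Let $Q_0\subset Q$ be the saturation of the image of $H^1(G)\otimes\oo_S$. If $Q/Q_0$ were nonzero, property (P) for $G$ would give $\dim\widetilde V_Q>\rk Q_0+\rk(Q/Q_0)$. Hence $Q=Q_0$ and $\rk Q\leq h^1(G)$. It follows that $\rk G'\geq\rk G$ and $h^0(G')-\rk G'=e$. By maximality of $Q$, the sheaf $G'$ satisfies (P).

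The cokernel $T$ of the injection $\widetilde V_Q\otimes\oo_S\to Q$ is nonzero because $h^2(\widetilde G)=0$, and it is pure of dimension $1$ because $Q$ is torsion free. Thus $\deg G'<\deg G$. We apply the induction hypothesis to $G'$ and filter $T$ by Gieseker stable sheaves.
\end{proof}

\begin{prop}\label{h0}
Assume that $b\geq1$ and that $v$ has no positive critical decomposition. Then the LM sheaf $E$ at a very general point of any component of $\W$ is $h^0$-stable.
\end{prop}
\begin{proof}
By Lemma \ref{tf}, $E$ satisfies (P). Suppose it is not $h^0$-stable. The numbers $\dim V-\rk G$ of the two pairs in Lemma \ref{split} are positive and add up to $b$, so $b\geq2$. Apply Lemma \ref{devissage} to both pairs, and then Proposition \ref{form}. We obtain $n\geq2$ positive vectors $w_i=(a_i,D_i,b_i)$ and nonzero effective classes $Y_j=c_1(T_j)$ with $g(Y_j)\geq0$, such that
$$L=\sum D_i+\sum Y_j,\quad\sum a_i\geq a,\quad\sum b_i\geq b,\quad\sum\rho(w_i)+\sum g(Y_j)\geq\rho.$$
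We modify these data, preserving all the stated properties.

As long as some $Y_j$ is present, connectedness gives $i,j$ with $D_i\cdot Y_j\geq1$. Replace $D_i$ by $D_i+Y_j$ and delete $Y_j$. This increases $\rho(w_i)$ by at least $g(Y_j)$.

Next, suppose $\sum a_i>a$. If some $a_i\geq2$, lower it by one. Otherwise $n>a\geq2$. In that case choose $i\neq j$ with $D_i\cdot D_j\geq1$, and replace $w_i,w_j$ by $(1,D_i+D_j,b_i+b_j)$, whose $\rho$ is $\rho(w_i)+\rho(w_j)+D_i\cdot D_j-1$. Either step lowers $\sum a_i$ by one and leaves $\sum b_i$ unchanged. Since $b\geq2$, we can lower $\sum b_i$ in the same way.

We end with $v=\sum w_i$, and Lemma \ref{merge} yields a positive critical decomposition, a contradiction.
\end{proof}

\section{Lazarsfeld-Mukai sheaves which are not $\mu_L$-stable}\label{walls}
Set $\varepsilon:=1/(2a)$ and $t_1:=\max\{b,1\}/a$. Let $\mathcal T$ consist of the sheaves all of whose nonzero torsion free quotients have slope $>\varepsilon$, and $\mathcal F$ of the torsion free sheaves all of whose nonzero subsheaves have slope $\leq\varepsilon$. On the tilted heart $\mathcal A=\langle\mathcal F[1],\mathcal T\rangle$ consider
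$$Z_t(a',D,b'):=(ta'-b')+\sqrt{-1}\,(L\cdot D-\varepsilon a'),\qquad t\geq t_1.$$
Up to an orientation preserving linear map of $\CC$ fixing the real axis, this is Bridgeland's central charge for $\beta=(\varepsilon/L^2)L$ and the positive multiple $\omega$ of $L$ with $\beta^2+\omega^2=2t$. A class of square $-2$, rank $a'>0$ and slope $\varepsilon$ has $a'\geq1/\varepsilon$, so $b'/a'\leq2\varepsilon^2<t$ by the Hodge Index Theorem. Hence $\sigma_t:=(\mathcal A,Z_t)$ is a stability condition (\cite[Lemma 6.2, Propositions 7.1 and 11.2]{Br}).

For a Mukai vector $w=(a',D,b')$, or an object with this vector, put
$$y(w):=\frac{L\cdot D-\varepsilon a'}{L^2-\varepsilon a},\qquad f_t(w):=b'-ta'+y(w)(ta-b).$$
The function $f_t(w)$ is affine in $t$. For $a'>0$, its derivative has the sign of $\mu(w)-\mu(v)$.

By Lemma \ref{tf}, an LM sheaf $E$ with vector $v$ lies in $\mathcal T$. A nonzero subobject $F$ of $E$ in $\mathcal A$ is a torsion free sheaf in $\mathcal T$ which sits in an exact sequence
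\begin{equation}\label{sub}
0\to K\to F\to I\to0,\qquad K\in\mathcal F,\quad0\neq I\subset E.
\end{equation}
One has $0<y(F)\leq1$, and $E$ is $\sigma_t$-stable if and only if $f_t(F)<0$ for all such $F\neq E$. This inequality is automatic when $y(F)=1$, as then $f_t(F)=Z_t(E/F)<0$.

Let $K'\subset K$ be the subsheaf generated by global sections. Since $H^0(K'(-L))=0$, restriction to a general curve in $|L|$ gives $h^0(K)=h^0(K')\leq\rk K'+\deg K'\leq(1+\varepsilon)\rk K$. As $h^2(F)=0$, we obtain
\begin{equation}\label{chi}
\chi(F)\leq h^0(I)+(1+\varepsilon)\rk K.
\end{equation}

\begin{lem}\label{start}
If $b=0$, or if $E$ is $h^0$-stable, then $E$ is $\sigma_{t_1}$-stable.
\end{lem}
\begin{proof}
Let $F$ be as in (\ref{sub}), with $y(F)<1$. By (\ref{chi}),
$$f_{t_1}(F)\leq\big(h^0(I)-(1+t_1)\rk I\big)-(t_1-\varepsilon)\rk K+y(F)(t_1a-b).$$
Let $b\geq1$. Then the last term vanishes and $1+t_1=h^0(E)/a$, so $f_{t_1}(F)<0$ unless $K=0$ and $\rk I=a$. In that case $\deg I<\deg E$, hence $h^0(I)<h^0(E)$ because $E$ is generated off a finite set. Again $f_{t_1}(F)<0$.

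Let $b=0$, so that $H^0(E)=\Lambda$ and $h^0(I)\leq\rk I$. The last term is smaller than $1$, and it suffices to show that the first is at most $-1$. This is clear if $\rk I=a$. If $\rk I<a$ and $h^0(I)=\rk I$, then Lemma \ref{tf} gives $I=H^0(I)\otimes\oo_S$, which is impossible for a quotient of $F\in\mathcal T$.
\end{proof}

\begin{prop}\label{forward}
If $v$ has no critical decomposition, every component of $\W$ is stable.
\end{prop}
\begin{proof}
Let $E$ be the LM sheaf at a very general point of a component. We assume that $E$ is not $\mu_L$-stable and construct a critical decomposition. By Lemma \ref{smooth}, this is enough.

First note that it suffices to find $v=v_1+v_2$ with $a_i\geq1$, $\mu(v_1)=\mu(v_2)$, $v_i^2\geq-2$ and $\langle v_1,v_2\rangle\leq1$. Indeed, such a decomposition is critical in a suitable order unless $b_1=b_2=0$, and in that case $\langle v_1,v_2\rangle=D_1\cdot D_2\geq2$ by Lemma \ref{linear}. If $E$ is properly $\mu_L$-semistable, we obtain one by applying Proposition \ref{form} and Lemma \ref{merge} to its Jordan-H\"older factors.

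So let $E$ be $\mu_L$-unstable. Its maximal destabilizing sheaf is a subobject in $\mathcal A$ with $f_t>0$ for $t\gg0$. On the other hand, $E$ is $\sigma_{t_1}$-stable by Proposition \ref{h0} and Lemma \ref{start}. For $t\geq t_1$ in a bounded interval, (\ref{chi}) shows that the subobjects with $f_t(F)\geq0$ have bounded rank. They therefore have bounded degree and Euler characteristic, and give finitely many functions $f_t(F)$. Hence $E$ is properly $\sigma_{t_0}$-semistable for some $t_0>t_1$.

Apply Proposition \ref{form} and Lemma \ref{merge} to the $\sigma_{t_0}$-stable factors of $E$. We get $v=v_1+v_2$ with $v_i^2\geq-2$, $\langle v_1,v_2\rangle\leq1$, $0<y_i:=y(v_i)<1$ and
$$b_i-y_ib=t_0(a_i-y_ia).$$
If $a_i=y_ia$, both summands have positive rank and slope $\mu(v)$, and we are done. Otherwise we may assume $a_2>y_2a$. Then $a_2\geq1$, $b_2\geq1$ and $\varepsilon<\mu(v_2)<\mu(v)$, so the decomposition is critical provided that $a_1\geq1$.

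Suppose instead that $p:=-a_1\geq0$, and set $q:=-b_1$. Since $t_0>t_1$,
$$q=b_2-b>(1-y_2)(t_1a-b)+t_1p\geq p/a.$$
In particular $q\geq1$. The degree $x$ of $D_1$ satisfies $-\varepsilon p<x<L^2$, so the Hodge Index Theorem gives
$$D_1\cdot D_2\geq x-\frac{x^2}{L^2}\geq-\varepsilon p-\varepsilon^2p^2\geq-2pq.$$
Hence $\langle v_1,v_2\rangle=D_1\cdot D_2+p(b+q)+q(a+p)\geq qa\geq2$, a contradiction.
\end{proof}

\section{Cases with a positive critical decomposition}\label{positive}
Let $\N_C$ be the fibre of $\N$ over $C$. The goal of this section is the following.

\begin{prop}\label{converse}
If $v$ has a positive critical decomposition, then
\begin{equation}\label{U}
\N_C\neq\emptyset\ \text{ and }\ \dim\N_C\geq\rho\quad\text{for every }C\in|L|_s.
\end{equation}
\end{prop}

By semicontinuity, it is enough to check (\ref{U}) for general $C$. Throughout the section $a,b\geq2$. We give three sufficient conditions for (\ref{U}), and then show that they cover all cases.

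\begin{lem}\label{explicit}
Let $L=M+N$ with $\deg M,\deg N>0$, $g(M)\geq r$, $g(N)\geq s$ and $M\cdot N<rs+2$. Then (\ref{U}) holds.
\end{lem}
\begin{proof}
Take effective divisors $Z,Z'$ on $C$ of degrees $g(M)-r$ and $g(N)-s$. The bundles $\oo_C(M)(Z'-Z)$ lie in $W^r_d(C)$ and form a family of dimension
$$g(M)+g(N)-r-s=\rho+rs+2-M\cdot N>\rho.$$
We conclude because $\W\setminus\N$ has dimension at most $g+\rho$.
\end{proof}

\begin{lem}\label{elliptic}
If $S$ has an elliptic pencil $|\Sigma|$ with $k:=L\cdot\Sigma<a+b$, then (\ref{U}) holds.
\end{lem}
\begin{proof}
We claim that the $A\in W^r_d(C)$ with $h^0(A(-\Sigma))>0$ form a nonempty locus of dimension at least $\rho$. For $a>k$ this locus is all of $W^r_d(C)$. For $a\leq k$ we use a theorem of Larson \cite[Theorem 1.2]{Lar}. It states that, if $f$ is a general cover of $\mathbb P^1$ of degree $k$ and genus $g$, and $\mathcal V$ is a bundle of rank $k$ with $u:=h^1(\mathcal V\otimes\mathcal V^\vee)\leq g$, then the line bundles with $f_*A\simeq\mathcal V$ form a nonempty locus of dimension $g-u$. Take $\mathcal V=\oo(1)\oplus\oo^{\oplus(a-2)}\oplus\mathcal V'$, with $\mathcal V'$ balanced of rank $k-a+1$, $h^0(\mathcal V')=0$ and $h^1(\mathcal V')=b$. Then
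$$u=(a-1)b+k-a+1\leq ab\leq g.$$
The claim follows by specializing $f$ to the cover defined by $|\Sigma|$ on $C$.

For such an $A$ with $h^0(A)=a$, the base point free pencil trick gives
$$\Hom(E_{C,A},\oo_S(\Sigma))=\ker\big(H^0(A)\otimes H^0(\oo_S(\Sigma))\to H^0(A(\Sigma))\big)\neq0.$$
This proves (\ref{U}) if $k\leq\mu(v)$. If $k>\mu(v)$, exchange the roles of $A$ and $B$. We obtain a locus of dimension at least $\rho$ with $\Hom(\oo_S(\Sigma),B)\neq0$, and such maps lift to $E_{C,A}$ because $h^1(\oo_S(-\Sigma))=0$.
\end{proof}

\begin{lem}\label{regen}
Let $v=v_1+v_2$ be a positive critical decomposition with $D_1,D_2$ big and base point free. Assume either that $a_1=b_2=1$, or that one of the systems $|D_1|,|D_2|$ maps a general member of the other birationally onto its image. Then (\ref{U}) holds.
\end{lem}
\begin{proof}
Choose a component $\W_i$ of $\W^\circ(v_i)$ dominating $|D_i|$, and let $\M_i$ be the corresponding component of $\M(v_i)$, both with their reduced structure. By (\ref{dim}), $\dim\M_i\geq v_i^2+1$. Consider the dense open substack of $\M_1\times\M_2$ on which the groups $\Ext^j(E_2,E_1)$ have their generic dimension. Over it, the extensions
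$$0\to E_1\to E\to E_2\to0$$
form an irreducible stack $\mathcal E$. Its fibres $[\Ext^1(E_2,E_1)/\Hom(E_2,E_1)]$ have dimension $\langle v_1,v_2\rangle+h$, where $h:=\dim\Hom(E_1,E_2)$. The fibres of the map remembering only $E$ lie in Quot schemes and have dimension at most $h$. So the middle terms form a family of dimension at least
$$v_1^2+v_2^2+2+\langle v_1,v_2\rangle=v^2+2-\langle v_1,v_2\rangle\geq v^2+1.$$
None of them is $\mu_L$-stable, and all have $h^1=h^2=0$. Let $\mathcal G\to\mathcal E$ be the Grassmann bundle with fibre $G(a,H^0(E))$. The determinant of the evaluation map gives a rational map $\det:\mathcal G\dashrightarrow|L|$. If it is dominant, then by (\ref{dim}) the set $\N$ contains an irreducible subset of dimension at least $g+\rho$ dominating $|L|$, and (\ref{U}) follows. We prove dominance in three steps.

\emph{Step 1: general position.} Take a general point $((C_1,A_1),(C_2,A_2))$ of $\W_1\times\W_2$ and put $B_i:=\omega_{C_i}\otimes A_i^\vee$. The two curves meet transversally in a set $\Delta$ of $\delta:=D_1\cdot D_2$ points. It avoids the base loci of all $A_i$ and $B_i$, because the two factors vary independently and each $|D_i|$ is base point free. Let $U$ be the image of
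$$H^0(A_1)\otimes H^0(B_2)\to\bigoplus_{p\in\Delta}A_1|_p\otimes B_2|_p\simeq\CC^\delta,$$
let $U^\perp$ be its annihilator, and $m:=\dim U\geq1$. For $\alpha_i\in H^0(A_i)$ and $\beta_i\in H^0(B_i)$, the product $\alpha_2\beta_2$ extends to a section of $\oo_S(D_2)$. Multiplying by $\alpha_1\beta_1$ gives a section of $\omega_{C_1}(\Delta)$. By the residue theorem, a general $\alpha_2\otimes\beta_1$ thus defines a nonzero element of $U^\perp$, and $m\leq\delta-1$.

We claim that \emph{any $m$ of the $\delta$ coordinates are independent on $U$}. This is clear if $a_1=b_2=1$. Otherwise, it suffices to show that the monodromy of $\Delta$ over $\W_1\times\W_2$ is the full symmetric group. Say that the morphism $\phi$ given by $|D_j|$ is birational on $C_i$. Choose a generically finite Galois cover of $|D_j|$ admitting a rational map to $\W_j$, over $|D_j|$, through a general point. Then fix a general $(C_i,A_i)$. By the uniform position theorem (\cite[Chapter III, \S1]{ACGH}), the monodromy of $\Delta$ over $|D_j|$ is the symmetric group, and a small loop around the dual hypersurface of $\phi(C_i)$ acts as a transposition. This hypersurface moves with $C_i$, by biduality and because $\phi$ is generically finite. It is therefore not in the branch locus of the Galois cover. The monodromy over the cover is thus a normal subgroup containing a transposition, and the claim follows.

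\emph{Step 2: points of $\mathcal G$ over $C_0:=C_1+C_2$.} By Step 1, a general $e=(e_p)\in U^\perp$ has no zero coordinate. Regard $e_p$ as an isomorphism $B_2|_p\to A_1^\vee|_p=B_1(\Delta)|_p$, the last identification being given by the residue. Gluing $B_1(\Delta)$ and $B_2$ along these maps, we obtain a line bundle $B_e$ on $C_0$ with
$$0\to B_1\to B_e\to B_2\to0.$$
Up to sign, the coboundary $H^0(B_2)\to H^1(B_1)=H^0(A_1)^\vee$ is the pairing $\sum_pe_p\alpha_1(p)\beta_2(p)$, which vanishes. So the sequence remains exact on $H^0$ and on $H^1$. Form the universal extension $E$ of $B_e$ by $\Lambda\otimes\oo_S$, where $\Lambda=H^1(B_e)$. By functoriality, $E$ is an extension of $E_{C_2,A_2}$ by $E_{C_1,A_1}$. Thus $(E,\Lambda)$ is a point of $\mathcal G$ over $C_0$.

\emph{Step 3: the tangent cone.} Identify $T_{C_0}|L|$ with $H^0(\omega_{C_0})$. Residues along $C_1$ map this space onto the hyperplane $\Pi:=\{\sum z_p=0\}\subset\CC^\delta$, and the kernel is the tangent space of $|D_1|\times|D_2|$. Locally in the \'etale topology, the choices of a general point of $\W_1\times\W_2$, of $e$, and of a point of $G(a,H^0(E))$ form a smooth variety mapping to $\mathcal G$. We compute the differential of $\det$ on it at $(E,\Lambda)$.

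Varying the point of $\W_1\times\W_2$ gives the whole kernel of the residue map, by generic smoothness. Varying $\Lambda$ gives, by the formula for the derivative of a determinant, the image of the multiplication map
$$H^0(\omega_{C_0}\otimes B_e^\vee)\otimes H^0(B_e)\to H^0(\omega_{C_0}).$$
By Step 2, the two factors restrict onto $H^0(A_1)$ and $H^0(B_2)$. Hence the residues of this image fill out $e\circ U$, where $\circ$ denotes the coordinatewise product.

Let $Y\subset|L|$ be the closure of the image of $\det$. We have shown that, for general $e\in U^\perp$, the tangent cone of $Y$ at $C_0$ contains every form with residues in $e\circ U$. To conclude that $Y=|L|$, it remains to prove that
$$U^\perp\times U\to\Pi,\qquad(e,x)\mapsto e\circ x,$$
is dominant. Take $x\in U$ with no zero coordinate, and a subset $J\subset\Delta$ of $m+1$ points. By Step 1, the vectors of $U^\perp$ supported on $J$ form a line, spanned by a vector $e$ with support exactly $J$. A vector $z$ annihilates the image of the differential at $(e,x)$ if and only if $z\circ e\in U^\perp$ and $z\circ x\in U$. The first condition makes $z$ equal to a constant $\lambda$ on $J$. Then $z\circ x-\lambda x\in U$ vanishes on $J$, hence everywhere, and $z$ is constant. So the differential has rank $\delta-1$.
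\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
Since $\mu_L$-stability is open in families, property (\ref{U}) is preserved under specialization of $(S,L)$. Passing to a very general small deformation to which $D_1$ and $D_2$ extend, we may therefore assume that $\Pic(S)$ has rank at most $2$. Choose a positive critical decomposition with $\delta=D_1\cdot D_2$ minimal. Deforming once more if necessary, we may assume that $D_1,D_2$ span $\Pic(S)_{\mathbb Q}$. By Lemma \ref{elliptic}, we may also assume
\begin{equation}\label{big}
L\cdot\Sigma\geq a+b\quad\text{for every elliptic pencil }|\Sigma|.
\end{equation}

Both $D_i$ are nef by Lemma \ref{linear}(ii). If one of them, say $D_1$, were of the form $m\Sigma$ or $m\Sigma+\Gamma$, then $a_1b_1\leq m$. Lemma \ref{linear}(iii) and (\ref{rs}) would give
$$m(L\cdot\Sigma-2)+2\leq\delta\leq m(a_2+b_2)+1,$$
contradicting (\ref{big}). So both classes are big and base point free.

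We are done unless the hypotheses of Lemma \ref{regen} fail. In that case $a+b\geq5$, both systems are hyperelliptic, and the covering involution of $|D_1|$ preserves a general member of $|D_2|$. This involution is non-symplectic and acts trivially on $\Pic(S)$, which is therefore its invariant lattice. By Nikulin's classification \cite{Ni}, the invariant lattices of rank at most $2$ are $\mathbb U$, $\mathbb U(2)$, $\langle2\rangle\oplus\langle-2\rangle$ and $\langle2\rangle$, where $\mathbb U$ is the hyperbolic plane. By (\ref{big}), no elliptic pencil has degree $2$ on both $D_1$ and $D_2$. We go through the four lattices using the list of hyperelliptic systems.

\emph{The lattice $\mathbb U$.} There is a unique elliptic pencil and no base point free class of square $2$. Both $D_i$ would have degree $2$ on the pencil, so this case does not occur.

\emph{The lattice $\mathbb U(2)$.} There are two pencils, with $\Sigma\cdot\Sigma'=2$, and no class of square $2$. We may write $\{D_1,D_2\}=\{\Sigma+m\Sigma',\Sigma'+n\Sigma\}$ with $1\leq m\leq n$. Then (\ref{big}) gives $r+s\leq2m$, so $rs+2\leq m^2+2<2mn+2=\delta$. This contradicts (\ref{rs}).

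\emph{The lattice $\langle2\rangle\oplus\langle-2\rangle$.} The nef cone is spanned by a basis $H,\Sigma$ with $H^2=H\cdot\Sigma=2$ and $\Sigma^2=0$. The hyperelliptic classes are $2H$ and $H+m\Sigma$. Hence $\{D_1,D_2\}=\{2H,H+m\Sigma\}$ with $m\geq1$. Then $a+b\leq L\cdot\Sigma=6$, so $rs+2\leq6<4+4m=\delta$. This again contradicts (\ref{rs}).

\emph{The lattice $\langle2\rangle=\Z H$.} Here $D_i\in\{H,2H\}$, and $g\geq ab\geq6$ excludes $L=2H$. The classes $H,2H,3H$ have genera $2,5,10$.

Let $L=3H$. Then $ab\leq10$, so $\min\{r,s\}\leq2$ and $\max\{r,s\}\leq4$, while $rs\geq2$ by (\ref{rs}). If $rs\geq3$, apply Lemma \ref{explicit} with $\{M,N\}=\{H,2H\}$. If $rs=2$, apply Lemma \ref{regen} to $v=(1,2H,s)+(r,H,1)$.

Let $L=4H$. Then $ab\leq17$, and $rs\geq6$ by (\ref{rs}). If $\min\{r,s\}\leq2$, apply Lemma \ref{explicit} with $\{M,N\}=\{H,3H\}$. Otherwise $r=s=3$, and it applies with $M=N=2H$.
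\end{proof}

\section{Remaining cases}\label{remaining}
It remains to treat critical decompositions with $b_1\leq0$. We call $w=(a',M,b')$ \emph{exceptional} if
$$w^2=-2,\quad1\leq a'<a,\quad b'\geq\max\{b,1\},\quad0<\mu(w)\leq\mu(v),\quad\langle v,w\rangle<0.$$
Then $(v-w)^2\geq v^2\geq-2$, and $v=(v-w)+w$ is a critical decomposition.

\begin{lem}\label{exc}
If $v$ has a critical decomposition with $b_1\leq0$, there exists an exceptional vector. Every exceptional vector satisfies one of the following:
\begin{itemize}
\item[(i)] $b'=1$ and $b\leq1$;
\item[(ii)] $w=(1,M,2)$ with $M^2=2$, and $b\leq2$;
\item[(iii)] $w=(1,M,3)$ with $M^2=4$, and $v=(2,2M,3)$.
\end{itemize}
\end{lem}
\begin{proof}
For any critical decomposition, the Hodge Index Theorem and $0<\mu(v_2)\leq\mu(v)$ give $L\cdot D_2\geq(a/a_2)D_2^2$, with equality only if $D_2=(a_2/a)L$. Substituting $D_2^2=v_2^2+2a_2b_2$, we find
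\begin{equation}\label{hodge}
1\geq\langle v_1,v_2\rangle\geq a_1\Big(b_2+\frac{v_2^2}{a_2}\Big)+a_2(b_2-b).
\end{equation}
Let $b_2\geq b$. If $v_2^2=-2$, then $v_2$ is exceptional. If $v_2^2\geq0$, then (\ref{hodge}) forces $a_1=b_2=b=1$, $v_2^2=0$ and $D_2=a_2D_1$. From $2a_2=a_2^2D_1^2$ we get $a_2=1$ and $D_1^2=2$, and then $(1,D_1,2)$ is exceptional.

Now apply (\ref{hodge}) with $v_2=w$ exceptional. If $b'\geq3$, it forces (iii). If $b'=2$ and $a'\geq2$, it forces $a'=2$, $a=3$ and $M=2(L-M)$, which is incompatible with $M^2=6$.
\end{proof}

\begin{prop}\label{none}
If $v$ has an exceptional vector $w$ and no positive critical decomposition, no component of $\W$ is stable.
\end{prop}
\begin{proof}
Suppose that the LM sheaf $E$ at a very general point of a component is $\mu_L$-stable. By Proposition \ref{h0} and Lemma \ref{start}, it is $\sigma_{t_1}$-stable. Every $F$ as in (\ref{sub}) has $\mu(F)\leq\mu(E)$, so $f_t(F)$ is nonincreasing. Hence $E$ is $\sigma_t$-stable for all $t\geq t_1$.

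If $\mu(w)=\mu(v)$, let $G$ be a $\mu_L$-semistable torsion free sheaf with vector $w$; one exists since $w^2=-2$ (\cite[Theorem 8.1]{Yo}, applied to a generic polarization close to $L$). If $\mu(w)<\mu(v)$, then $0<y(w)<1$ and $f_t(w)$ is strictly decreasing. Moreover $f_{t_1}(w)>0$, because $b'\geq t_1a$. So $f_{t_0}(w)=0$ for some $t_0>t_1$. In this case let $G\in\mathcal A$ be a $\sigma_{t_0}$-semistable object with vector $w$; one exists by \cite[Theorem 6.8]{BM1} and the closedness of semistability.

In both cases $E$ is stable, and $G$ is semistable of the same slope and smaller rank, respectively of the same phase and smaller $y$. Thus $\Hom(G,E)=\Hom(E,G)=0$, and $\langle v,w\rangle=\dim\Ext^1(G,E)\geq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{forward} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial. Assume (a). Every dominating component has dimension $g+\rho$ and is not contained in $\N$, so (\ref{U}) fails. By Proposition \ref{converse}, there is no positive critical decomposition. As a dominating component exists, Proposition \ref{none} and Lemma \ref{exc} exclude the other critical decompositions. This proves (c).

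The moduli space of $\mu_L$-stable sheaves with vector $v$ is irreducible or empty. Indeed, it is open in the moduli space of Gieseker stable sheaves for a generic polarization close to $L$, to which \cite[\S4]{KLS} applies. Under (b), a dense open subset of $\W$ is the image of an open subset of a Grassmann bundle over the corresponding stack, so $\W$ is irreducible. Finally, Lemma \ref{smooth} and generic smoothness show that $W^r_d(C)$ is generically smooth of dimension $\rho$ for general $C$. Being determinantal of the expected dimension, it is Cohen-Macaulay, hence reduced.
\end{proof}

\section{Clifford index and Brill-Noether general surfaces}\label{appl}
\begin{proof}[Proof of Theorem \ref{cliff}]
We have $g\geq2c+1\geq2rs+3>ab$, so $\rho>0$. A positive critical decomposition would give $c\leq rs$, by Lemma \ref{linear}(i) and (\ref{rs}). Since $b\geq2$, only exceptional vectors of types (ii) and (iii) can occur. Type (iii) gives $c\leq2=rs$. A vector of type (ii) exists if and only if $s=1$ and there is a class $M$ as in the statement. If moreover $r=1$, then $L\cdot M\leq5$ and $(L-M)^2\geq2$, whence $c\leq1=rs$. We conclude by Theorem \ref{main}.
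\end{proof}

\begin{proof}[Proof of Corollary \ref{nets}]
The range is $2s<\lfloor(g-1)/2\rfloor$ and $s\geq-1$; in it $\rho\geq0$. Consider first a positive critical decomposition. One summand has rank $1$ and the other has rank $2$. By (\ref{rs}), $\delta:=D_1\cdot D_2\leq2s+2<\lfloor(g+3)/2\rfloor$, so $c$ is not maximal by Lemma \ref{linear}(i). This is incompatible with maximal gonality. Indeed, by \cite[Proposition 3.3]{CP}, either the gonality is $c+2$, or the curves are smooth plane sextics, whose gonality is not maximal.

Next, let $w$ be exceptional and $e:=L\cdot M$. By Lemma \ref{exc} there are three possibilities.
\begin{itemize}
\item If $w=(1,M,1)$, then $e\leq3$ and $3e\leq2g-2$. The gonality is at most $e<(g+2)/2$.
\item If $w=(1,M,2)$, then $e\leq7$ and $3e\leq2g-2$. The gonality is at most $e-1<(g+2)/2$.
\item If $w=(2,M,1)$, then $M$ cuts out a net of degree $e\leq4$, so $e=4$. From $\mu(w)\leq\mu(v)$ we get $g\geq4$, and the curves are hyperelliptic.
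\end{itemize}
Each case contradicts the hypothesis, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Consider the even lattice $\Z M\oplus\Z N$ with
$$M^2=2(r+\rho)-2,\qquad N^2=2s-2,\qquad M\cdot N=\delta:=rs+2,$$
and put $L:=M+N$. Then $L^2=2g-2$, and $(M-N)^2=2g-2-4\delta\leq-6$ because $g\leq2rs+2$. The lattice is thus hyperbolic. It is therefore the Picard lattice of a $K3$ surface $S$ (\cite[Corollary 2.9]{Mo}), and we may assume $L$ nef.

If $\Gamma=xM+yN\neq0$ is orthogonal to $L$, then $xy<0$ and $\Gamma^2=(x-y)\,\Gamma\cdot M$. So $\Gamma^2=-2$ would force $\Gamma=\pm(M-N)$, which is absurd. Hence $L$ is ample.

We claim that $D\cdot D'\geq\delta$ whenever $L=D+D'$ with $D,D'$ of positive degree and nonnegative square. Exchanging them if necessary, write $D=xN-yM$ with $x\geq1$ and $y\geq0$. We have
$$x(N-M)=D+(y-x)M,\qquad(y+1)(M-N)=D'+(x-y-2)N.$$
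Since $\pm(M-N)$ lie outside the closed positive cone, $x=y+1$. Thus $4D\cdot D'=L^2-(2y+1)^2(M-N)^2\geq4\delta$, as claimed.

In particular no elliptic pencil has degree $1$, so $L$ is globally generated. If $c<\lfloor(g-1)/2\rfloor$, there is a decomposition as in the claim with $D\cdot D'=c+2$ (\cite{GL}, \cite[Lemma 8.3]{Kn}), which is impossible since $c<rs$. So $c$ is maximal. It follows that the gonality is maximal, that the Clifford dimension is $1$ and, as $g\geq4$, that $L$ is very ample. By the claim and Lemma \ref{linear}(ii),(iii), each of $|M|,|N|$ is either big and base point free or an elliptic pencil. Hence $h^1(M)=h^1(N)=0$, and $\oo_C(M)$ is base point free with $r+\rho+1$ sections.

Let $C\in|L|$ be general and $A:=\oo_C(M)(-Z)$, with $Z$ a general effective divisor of degree $\rho$. Then $A$ is a complete $g^r_d$. It is base point free: if $\rho>0$, then $M$ is big and $L$ is very ample, so $\oo_C(M)$ is birational and the general position theorem applies. The map $\oo_S(N)\to\oo_C(N)(Z)=B$ lifts to $E_{C,A}$, and
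$$(r+1)\,L\cdot N=(r+1)(r+2)s\geq4rs+2\geq2g-2.$$
So $E_{C,A}$ is not $\mu_L$-stable. These pairs form an irreducible family of dimension $g+\rho$ dominating $|L|$. By Lemma \ref{smooth}, a component of $\W$ containing it lies in $\N$. Its general series is complete and base point free, since these conditions are open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $w=(a',M,b')$ is exceptional. Put $e:=L\cdot M$, $h:=g(M)=a'b'$ and $n:=g(L-M)$, so that $g-1=n+e-h$. From $\langle v,w\rangle<0$ and $b\leq b'$ we get $e\leq ab'+h-1$, that is, $g\leq n+ab'$. The slope condition reads $ae\leq2a'(g-1)$.

If $n<0$, then $b'>b$. Moreover $e>g-1$, whence $a<2a'$ and $a'\geq2$. This contradicts (\ref{hodge}). So $n\geq0$, and Brill-Noether generality gives $(h+1)(n+1)\leq g$, that is, $e\geq h(n+2)$. Therefore
$$ab'(n+2)\leq2(g-1)\leq2(n+ab'-1).$$
This says $ab'n\leq2n-2$, which is absurd. So there is no exceptional vector.

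Now take a positive critical decomposition and put $g_i:=g(D_i)\geq a_ib_i$. By (\ref{rs}),
\begin{align*}
0\geq(g_1+1)(g_2+1)-g&=g_1g_2+2-D_1\cdot D_2\\
&\geq(g_1g_2-a_1b_1a_2b_2)+(a_1b_2-1)(a_2b_1-1).
\end{align*}
Both terms on the right must vanish. Hence $\rho(v_1)=\rho(v_2)=0$, so $\rho=0$, and the summands are $(r,M,1)$ and $(1,L-M,s)$ with $M^2=2r-2$ and $L\cdot M=d$. Conversely, let $\rho=0$ and let $M\neq L$ have these invariants. Then $s\geq1$ by the Hodge Index Theorem, and these two vectors give a positive critical decomposition. We conclude by Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{ACGH}
\bibitem[AF]{AF} M. Aprodu, G. Farkas, \emph{Green's conjecture for curves on arbitrary $K3$ surfaces}, Compos. Math. 147 (2011).
\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.
\bibitem[AH]{AH} A. Auel, R. Haburcak, \emph{Maximal Brill-Noether loci via $K3$ surfaces}, arXiv:2206.04610.
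\bibitem[AHK]{AHK} A. Auel, R. Haburcak, A. L. Knutsen, \emph{Distinguishing Brill-Noether loci}, arXiv:2406.19993.
\bibitem[Ba]{Ba} A. Bayer, \emph{Wall-crossing implies Brill-Noether: applications of stability conditions on surfaces}, Proc. Sympos. Pure Math. 97.1 (2018).
\bibitem[BKM]{BKM} A. Bayer, A. Kuznetsov, E. Macr\`i, \emph{Mukai bundles on Fano threefolds}, arXiv:2402.07154.
\bibitem[BM1]{BM1} A. Bayer, E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).
\bibitem[BM2]{BM2} A. Bayer, E. Macr\`i, \emph{MMP for moduli of sheaves on $K3$s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).
\bibitem[Br]{Br} T. Bridgeland, \emph{Stability conditions on $K3$ surfaces}, Duke Math. J. 141 (2008).
\bibitem[CP]{CP} C. Ciliberto, G. Pareschi, \emph{Pencils of minimal degree on curves on a $K3$ surface}, J. Reine Angew. Math. 460 (1995).
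\bibitem[GK]{GK} S. Geiger, A. Kretschmer, \emph{On the Brill-Noether theory of sheaves on regular surfaces}, arXiv:2609.06824.
\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{Special divisors on curves on a $K3$ surface}, Invent. Math. 89 (1987).
\bibitem[Ha]{Ha} R. Haburcak, \emph{Harmonically lifting linear series from curves to $K3$ surfaces}, arXiv:2610.40074.
\bibitem[HK]{HK} M. Hoff, A. L. Knutsen, \emph{Brill-Noether general $K3$ surfaces with the maximal number of elliptic pencils of minimal degree}, arXiv:2001.07952.
\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[KLS]{KLS} D. Kaledin, M. Lehn, Ch. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).
\bibitem[Kn]{Kn} A. L. Knutsen, \emph{On $k$th-order embeddings of $K3$ surfaces and Enriques surfaces}, Manuscripta Math. 104 (2001).
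\bibitem[Lar]{Lar} H. Larson, \emph{A refined Brill-Noether theory over Hurwitz spaces}, Invent. Math. 224 (2021).
\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Brill-Noether-Petri without degenerations}, J. Differential Geom. 23 (1986).
\bibitem[LC1]{LC1} M. Lelli-Chiesa, \emph{Stability of rank-$3$ Lazarsfeld-Mukai bundles on $K3$ surfaces}, Proc. Lond. Math. Soc. 107 (2013); arXiv:1112.2938.
\bibitem[LC2]{LC2} M. Lelli-Chiesa, \emph{Generalized Lazarsfeld-Mukai bundles and a conjecture of Donagi and Morrison}, with an appendix joint with A. L. Knutsen, Adv. Math. 268 (2015).
\bibitem[Mo]{Mo} D. R. Morrison, \emph{On $K3$ surfaces with large Picard number}, Invent. Math. 75 (1984).
\bibitem[Mu]{Mu} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or $K3$ surface}, Invent. Math. 77 (1984).
\bibitem[Ni]{Ni} V. V. Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by $2$-reflections}, J. Soviet Math. 22 (1983).
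\bibitem[OG]{OG} K. O'Grady, \emph{Moduli of sheaves and the Chow group of $K3$ surfaces}, J. Math. Pures Appl. 100 (2013).
\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of $K3$ surfaces}, Amer. J. Math. 96 (1974).
\bibitem[Sh]{Sh} I. Shatova, \emph{Brill-Noether generality of curves and $K3$ surfaces}, arXiv:2601.14709.
\bibitem[SYZ]{SYZ} J. Shen, Q. Yin, X. Zhao, \emph{Derived categories of $K3$ surfaces, O'Grady's filtration, and zero-cycles on holomorphic symplectic varieties}, Compos. Math. 156 (2020).
\bibitem[Yo]{Yo} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).
\end{thebibliography}

\end{document}
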